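\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fd}{\mathfrak{d}}
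\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lh}{<_{\mathrm h}}
\newcommand{\lv}{<_{\mathrm v}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}

\title{An $E_2$ closed--open map for symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the closed--open map of a Liouville domain, from symplectic cochains to Hochschild cochains of the wrapped Fukaya category, to a homomorphism of $E_2$ algebras. The construction works over $\Z$, it takes place on telescope complexes, and all of its operations respect the action filtration without a shift. Its Lie part is an $L_\infty$ structure and an $L_\infty$ closed--open map of the kind constructed by Borman--El Alami--Sheridan. These now come with divided powers, so Maurer--Cartan elements deform the wrapped Fukaya category in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

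\section{Introduction}

\subsection{$E_2$ structures in Floer theory}

Let $X$ be a Liouville domain. Its symplectic cohomology and the Hochschild cohomology of its wrapped Fukaya category are Gerstenhaber algebras, related by the closed--open map
$$SH^*(X) \to HH^*(\W(X)).$$
Each side is the cohomology of an $E_2$ algebra, that is, an algebra over chains on the little discs operad. On the right this is Deligne's conjecture, proved in the $A_\infty$ setting by Kontsevich--Soibelman \cite{KS}. On the left it is due to Abouzaid--Groman--Varolgunes \cite{AGV}. The first structure is combinatorial and the second counts pseudoholomorphic spheres, and one would like to know that the closed--open map intertwines them.

Two parts of this statement are known. The closed--open map respects the product on cohomology \cite{Gan,RS}. It also lifts to an $L_\infty$ homomorphism, by Pomerleano--Seidel \cite{PS1} for quadratic Hamiltonians and by Borman--El Alami--Sheridan \cite{BES1} for telescope complexes. The $L_\infty$ statement says nothing about the product or its higher homotopies. It also misses the mod $p$ power operations, and its use in deformation theory requires division by $d!$. In this paper we prove the full $E_2$ statement, over $\Z$.

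\subsection{The main construction}

As in \cite{AS,BES1}, we work with the complexes
$$SC^*(X) = \bigoplus_{n\ge1} CF^*(X,H_n)[t], \qquad \W(L_0,L_1) = \bigoplus_{n \ge 1} CF^*(L_0,L_1;H_n)[t],$$
where $|t|=-1$ and $t^2=0$. In terms of the Floer differential $\delta$ and continuation maps $\kappa$, their differential is
\begin{equation}\label{eq:tel}
\partial(x+ty) = \delta x - t\,\delta y + \kappa y - y.
\end{equation}
The sequence $(H_n)$, specified in \S\ref{subsec:ham}, is increasing and cofinal among the linear Hamiltonians which are negative on $X$. We give $tx$ the same action as $x$. A multilinear operation is \emph{filtered} if, whenever it is applied to generators, each generator in the output has action at least the sum of the actions of the inputs.

Let $\cB$ be the Kontsevich--Soibelman operad of brace operations, which acts on the Hochschild cochains of any $A_\infty$ category. Let $\cC$ be its bar construction. Following \cite{KS}, our model for the $E_2$ operad is the cobar construction $\cO = \Omega\cC$. Thus an $E_2$ structure consists of $d$-ary operations $m_c$ indexed by $c \in \cC(d)$, and an $E_2$ homomorphism consists of $d$-ary maps indexed in the same way. We recall the equations in \S\ref{subsec:E2}. Units play no role in this paper.

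\begin{theorem}\label{thm:main}
Let $X$ be a Liouville domain with a countable collection of cylindrical Lagrangian branes. Over $\Z$, there exist an $E_2$ structure $(m_c)$ on $SC^*(X)$, an $A_\infty$ structure $(\mu^k)$ on $\W$, both with differential \eqref{eq:tel}, and an $E_2$ homomorphism
$$(\CO_c): SC^*(X) \dashrightarrow CC^*(\W),$$
with the following properties.
\begin{enumerate}
\item[(i)] The operations $m_c$ and $\mu^k$ are filtered, and so is every component
$$\CO_{c,k}: SC^*(X)^{\otimes d} \otimes \W(L_0,L_1) \otimes \dots \otimes \W(L_{k-1},L_k) \to \W(L_0,L_k).$$
\item[(ii)] They restrict to an $L_\infty$ structure $\ell^d: SC^*(X)^{\otimes d} \to SC^*(X)[3-2d]$ and an $L_\infty$ homomorphism $\CO^d: SC^*(X)^{\otimes d} \to CC^*(\W)[2-2d]$. For $d \ge 2$, each of $\ell^d$ and $\CO^d$ is obtained from a filtered integral operation by summing over all $d!$ permutations of the inputs, with Koszul signs.
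\item[(iii)] All operations count solutions of Floer's equation over chains of domains. The chains defining $m_c$ give a quasi-isomorphism from $\cO$ to chains on the operad $\Rbar^{\mathrm{al}}_d$ of genus $0$ curves with aligned framings. Those defining $\ell^d$, $\mu^k$ and the length $k$ part of $\CO^d$ are fundamental chains of the moduli spaces $\Rbar^{\mathrm{al}}_d$, $\Rbar^{\mathrm{disc}}_{0,k}$ and $\Rbar^{\mathrm{disc}}_{d,k}$ of \cite{BES1}.
\end{enumerate}
\end{theorem}

The precise form of (iii) is Proposition \ref{prop:domains}. We also show that the $E_2$ structure is independent of the perturbations and chains used to define it, up to filtered equivalence (Proposition \ref{prop:indep}).

\begin{rmk}
Theorem \ref{thm:main} strengthens the two main constructions of \cite{BES1} in three ways. It replaces $L_\infty$ by $E_2$, and it provides divided powers. It also improves the filtration: in \cite{BES1} the $\ell^d$ respect the action on the subcomplex $n \ge \nu$ after a shift $\delta_\nu>0$, and no filtration is asserted for $\CO$. The framed $E_2$ structure of \cite{AGV} is filtered and defined in much greater generality, but it concerns closed strings only. It lives on a larger complex, and is transferred there to the telescope in characteristic zero.
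\end{rmk}

The first consequence concerns deformation theory.

\begin{corollary}\label{cor:MC}
Let $R$ be any commutative ring concentrated in even degrees, $\mathfrak m \subset R$ a nilpotent ideal, and $\beta \in SC^*(X) \otimes \mathfrak m$ an element of degree $2$. The series
$$\mathcal F(\beta) = \sum_{d \ge 1} \frac{\ell^d(\beta^{\otimes d})}{d!}, \qquad \ell^1_\beta(x) = \sum_{d \ge 0} \frac{\ell^{d+1}(\beta^{\otimes d},x)}{d!}, \qquad \CO_*\beta = \sum_{d \ge 1} \frac{\CO^d(\beta^{\otimes d})}{d!}$$
are canonically defined over $R$. If $\mathcal F(\beta)=0$, then $\ell^1_\beta$ is a differential and $\mu + \CO_*\beta$ is a curved $A_\infty$ structure on $\W \otimes R$.
\end{corollary}

These denominators are the stated reason for working in characteristic zero in \cite{BES2}; see also \cite{Rab} and \cite[\S 7b]{PS2}. The second consequence uses all of the $E_2$ structure.

\begin{corollary}\label{cor:ops}
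For any commutative ring $R$, the map induced by $\CO^1$ on cohomology is realized by strict morphisms of $\cO$-algebras
$$SC^*(X) \otimes R \xleftarrow{\ \simeq\ } \bullet \longrightarrow CC^*(\W \otimes R).$$
In particular, for $R = \mathbb F_p$ it commutes with the Dyer--Lashof--Cohen operations. If $\CO^1$ is a quasi-isomorphism, then the $E_2$ algebra $SC^*(X) \otimes R$ is determined by the $A_\infty$ category $\W \otimes R$.
\end{corollary}

\begin{rmk}
For Weinstein $X$, the closed--open map is known to be an isomorphism in other models of the wrapped category \cite{Gan,CDGG,GPS}. We do not reprove this, and we do not construct comparison maps with those models or with \cite{AGV,BES1}. By (iii), our $\ell^d$, $\mu^k$ and $\CO^d$ use the same moduli spaces of stable curves as those of \cite{BES1}, but the perturbation scheme is different.
\end{rmk}

The proof is an argument with acyclic carriers. Each brace operation prescribes, for every pair of inputs, either that one lies to the left of the other or that one does not lie directly above the other. The configurations which obey such a prescription form a contractible space. We assemble families of Floer data into an operad acting on the telescopes, in which each prescription cuts out a subcomplex with the cohomology of a point. All the equations can then be solved inside these subcomplexes.

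\begin{rmk}
Several ingredients are borrowed. The contractible sets come from the proof of Deligne's conjecture in \cite{KS}, and are close to Berger's cells \cite{Ber}. The principle that an action of Voronov's Swiss-cheese operad \cite{Vor} should give an $E_2$ map to Hochschild cochains is Kontsevich's \cite{Kon}; see \cite{DTT,Tho} for theorems of this kind, which we will not need. Cubes of Floer data are used in \cite{AGV}, and our treatment of necks follows Boardman--Vogt \cite{BV}. Shifting Hamiltonians by constants to absorb curvature is an idea from \cite{Amb}, and the description of divided powers by norms is from \cite{Fre00}. For other operadic open--closed structures in Floer theory see Chen \cite{Che} and Hirschi--Hugtenburg \cite{HH}, and for integral Maurer--Cartan theory in quantum cohomology see Seidel \cite{Sei23}.
\end{rmk}

\subsection{Outline}

Section \ref{sec:operads} describes the spaces of domains and the operads. Section \ref{sec:floer} contains the Floer theory. Section \ref{sec:CO} constructs the operations and proves part (i) of Theorem \ref{thm:main}. Section \ref{sec:Linf} proves parts (ii) and (iii) and the two corollaries.

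\section{Operads and spaces of domains}\label{sec:operads}

\subsection{Open--closed operads}

A \emph{type} $\tau$ is either \emph{closed}, with $d \ge 1$ closed inputs, or \emph{open}, with $d$ closed inputs and $k$ linearly ordered open inputs, where $d+k \ge 1$. We write $\tau = d$ or $\tau = (d,k)$, and $m$ for the total number of inputs. An \emph{open--closed operad} has a component for each type, on which $\Sym_d$ acts by relabelling closed inputs. It has identities, and compositions $\circ_i$ which insert a closed operation into a closed input or an open operation into an open input, subject to the usual axioms. Complexes are graded cohomologically and obey the Koszul sign rule.

The basic example is the endomorphism operad of a complex $V$ and a collection of complexes $\W(L,L')$. Its components are
$$\Hom(V^{\otimes d},V), \qquad \prod_{L_0,\dots,L_k} \Hom\big(V^{\otimes d} \otimes \W(L_0,L_1) \otimes \dots \otimes \W(L_{k-1},L_k), \W(L_0,L_k)\big).$$
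Every dg open--closed operad embeds in the endomorphism operad of its free algebra on countably many generators of each colour. Formal identities between multilinear operations therefore hold in any such operad.

\subsection{Little discs}

A \emph{configuration} of closed type $d$ consists of $d$ disjoint closed round discs $D_i$ in the open unit disc. One of type $(d,k)$ consists of $d$ discs in the open upper half plane and $k$ upper half-discs centred on $\R$, numbered from left to right, again all disjoint and contained in the open unit disc. Write $z_i$ and $\rho_i$ for the centre and radius of $D_i$.

The associated surface $\Sigma$ is the complement of the centres in $\C$, respectively in the closed upper half plane. Its input ends are the punctured $D_i$, with coordinates
$$z = z_i + \rho_i e^{-2\pi(s+\sqrt{-1}t)} \quad \text{or} \quad z = z_i - \rho_i e^{-\pi(s+\sqrt{-1}t)}, \qquad s \ge 0,$$
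for closed and open inputs respectively. Its output end $\{|z| \ge 1\}$ is parametrized by the same formulae with centre $0$, radius $1$ and $s \le 0$. Configurations are composed by inserting a rescaled copy of one into a disc of the other. This glues the surfaces along $s=0$. Shrinking the inserted configuration further amounts to inserting a neck of positive length.

\subsection{Complementary orders}

\begin{definition}
An \emph{order} $\alpha$ of type $\tau$ is a pair $(\lh,\lv)$ of strict partial orders on the inputs, such that any two distinct inputs are comparable for exactly one of them. We require the open inputs to be minimal for $\lv$, and to be ordered by $\lh$ in the given way. The set of orders is denoted by $\cK(\tau)$. We write $\alpha \le \alpha'$ if every relation $i \lh j$ of $\alpha'$ holds in $\alpha$, and every relation $i \lv j$ of $\alpha$ holds in $\alpha'$.
\end{definition}

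Orders form an open--closed operad in posets. In $\alpha \circ_i \alpha'$, the inputs of $\alpha'$ keep their mutual relations, and relate to the other inputs as $i$ does.

Let $U_\alpha$ be the open set of configurations such that, for all $z \in D_i$ and $z' \in D_j$,
\begin{align*}
i \lh j \quad &\Longrightarrow \quad \operatorname{Re} z < \operatorname{Re} z',\\
i \lv j \ \text{ and } \operatorname{Re} z = \operatorname{Re} z' \quad &\Longrightarrow \quad \operatorname{Im} z < \operatorname{Im} z'.
\end{align*}

\begin{lemma}\label{lem:orders}
The group $\Sym_d$ acts freely on $\cK(\tau)$. We have $U_\alpha \subset U_{\alpha'}$ if $\alpha \le \alpha'$, and $U_\alpha \circ_i U_{\alpha'} \subset U_{\alpha \circ_i \alpha'}$. Each $U_\alpha$ is contractible.
\end{lemma}

\begin{proof}
If $\sigma$ fixes $\alpha$ and $\sigma(i) \ne i$, then $i,\sigma(i),\sigma^2(i),\dots$ is strictly monotone for one of the two partial orders, which is impossible. The two inclusions follow from the definitions.

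For contractibility, we may drop the requirement that the discs lie in the unit disc, since the other conditions are invariant under scaling. Recall that an open subset of $B \times \R^N$ with nonempty convex fibres over a manifold $B$ is homotopy equivalent to $B$: choose a section by a partition of unity, and contract linearly onto it. We apply this twice.

First forget the radii. For fixed centres they are constrained by positivity and by positive upper bounds on $\rho_i$ and $\rho_i+\rho_j$, so the fibres are nonempty and convex. Next forget the imaginary parts $y_i$ of the centres of the closed inputs. For fixed real parts $x_i$, the constraints are that $y_i<y_j$ whenever $i \lv j$ and $x_i=x_j$, and that $y_i>0$ if the type is open. These are convex, and can be satisfied because $\lv$ is a partial order for which the open inputs are minimal. What remains is the nonempty convex set $\{x : x_i<x_j \text{ if } i \lh j\}$.
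\end{proof}

For $\alpha \in \cK(d)$, define $\alpha^{[k]} \in \cK(d,k)$ by declaring $i \lv j$ for every open $i$ and closed $j$. Then
\begin{equation}\label{eq:restrict}
\alpha' \le \alpha^{[k]} \quad \Longleftrightarrow \quad \text{the restriction of $\alpha'$ to the closed inputs is} \le \alpha.
\end{equation}

\subsection{The $E_2$ operad}\label{subsec:E2}

We recall the minimal operad $\cB$ of \cite{KS}. A basis of $\cB(d)$ is given by planar rooted trees $T$ with $d$ labelled vertices and any number of unlabelled vertices, each of the latter having at least two children. The degree of $T$ is twice the number of unlabelled vertices minus the number of edges; it is never positive. The differential $\partial T$ is the signed sum of the trees which yield $T$ on contracting one edge with an unlabelled endpoint. The composite $T \circ_i T'$ is the signed sum of the trees which contain $T'$ and yield $T$ on contracting $T'$ to the vertex $i$.

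This operad acts on the Hochschild complex of any $A_\infty$ category \cite{KS}. To compute the length $k$ part of $T(\phi_1,\dots,\phi_d)$, attach $k$ leaves to $T$ in all planar ways, place $\phi_i$ at vertex $i$ and $\mu$ at each unlabelled vertex, compose, and sum with Koszul signs. By \cite[Main Theorem]{KaS}, which holds over $\Z$,
\begin{equation}\label{eq:HB}
H^{-*}(\cB(d)) \cong H_*(\mathrm{Conf}_d(\C);\Z).
\end{equation}

A tree determines $\alpha(T) \in \cK(d)$. We set $i \lv j$ if $i$ is a descendant of $j$, and $i \lh j$ if neither descends from the other and $i$ is to the left of $j$.

\begin{lemma}\label{lem:trees}
Every tree in $\partial T$ has order $\le \alpha(T)$. Every tree in $T \circ_i T'$ has order $\le \alpha(T) \circ_i \alpha(T')$.
\end{lemma}

\begin{proof}
In both cases $T$ is recovered by contracting a connected subtree. The relation between two vertices of that subtree can be read off inside it. For any other pair, contraction preserves descent, and it preserves the left--right order if neither becomes a descendant of the other.
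\end{proof}

Let $\cC$ be the bar construction of $\cB$. We have $\cC(1) = \Z \cdot \id$. For $d \ge 2$, a basis element $c \in \cC(d)$ is a rooted tree with $d$ labelled leaves, whose vertices are decorated by basis elements $T$ of $\cB$ of arity $\ge 2$. Its degree is $\sum (|T|-1) \le -1$. The differential applies $\partial$ at a vertex or composes along an edge, and the cooperad structure cuts edges.

Let $\alpha(c)$ be the composite of the orders $\alpha(T)$. By Lemma \ref{lem:trees}, each term of $\partial c$ has order $\le \alpha(c)$. If $c$ is cut into pieces, their orders compose to $\alpha(c)$. The map $c \mapsto \alpha(c)$ is equivariant, so Lemma \ref{lem:orders} shows that $\cC(d)$ is a free $\Z[\Sym_d]$-module. It has finite rank.

Set $\cO = \Omega \cC$. The counit $\cO \to \cB$ is a quasi-isomorphism over $\Z$ \cite[\S 3]{Fre04}. An \emph{$E_2$ structure} on a complex $V$ is an $\cO$-algebra structure. Explicitly, it is an equivariant family of maps $m_c: V^{\otimes d} \to V$ of degree $|c|+1$, linear in $c \in \cC(d)$ for $d \ge 2$, such that
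\begin{equation}\label{eq:m}
\partial m_c = -m_{\partial c} + \sum \pm\, m_{c'} \circ_i m_{c''}.
\end{equation}
The sum is over the ways of cutting $c$ in two. Equivalently, the $m_c$ define a codifferential $D_V$ on the cofree coalgebra $\cC(V) = \bigoplus_d \cC(d) \otimes_{\Sym_d} V^{\otimes d}$.

An \emph{$E_2$ homomorphism} $(V,m) \dashrightarrow (V',m')$ is a dg coalgebra map $\cC(V) \to \cC(V')$, see \cite{Fre09}. Explicitly, it is an equivariant family of maps $F_c: V^{\otimes d} \to V'$ of degree $|c|$, for $d \ge 1$, such that
\begin{equation}\label{eq:F}
\partial F_c = F_{\partial c} + \sum \pm\, F_{c'} \circ_i m_{c''} + \sum \pm\, m'_{c_0} \circ (F_{c_1},\dots,F_{c_j}).
\end{equation}
The sums are over decompositions of $c$, in which $c'$ and $c_1,\dots,c_j$ are allowed to be $\id$. The coalgebra description fixes all signs. If $V'$ is a $\cB$-algebra, then $m'_{c_0}$ is the action of $T$ when $c_0$ has a single vertex $T$, and is zero otherwise.

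\begin{lemma}\label{lem:bianchi}
Let $(F_c)$ be any equivariant family of the correct degrees, and let $R_c$ be the difference of the two sides of \eqref{eq:F}. If $R$ vanishes on $\partial c$ and in all arities smaller than that of $c$, then $\partial R_c=0$.
\end{lemma}

\begin{proof}
Let $\widehat F$ be the induced map of graded coalgebras. Then $\widehat R = D_{V'}\widehat F - \widehat F D_V$ is the coderivation along $\widehat F$ with components $R_c$, and $D_{V'} \widehat R + \widehat R D_V = 0$. Evaluate this on $c$ and project to $V'$. Apart from $\partial R_c$, each term contains $R_{\partial c}$ or a component of $R$ of smaller arity.
\end{proof}

\section{Floer theory in Liouville domains}\label{sec:floer}

\subsection{Hamiltonians}\label{subsec:ham}

Let $(\widehat X,\omega = d\theta)$ be the completion of $X = \{r \le 1\}$. Our convention is $\iota_{X_H}\omega = -dH$. We fix a countable collection of exact Lagrangians, with $\theta|_L = dg_L$ vanishing on $\{r \ge 1\}$. Brane structures, gradings and orientation lines $o_x$ are those of \cite[\S 3]{BES1}. Fix a compatible almost complex structure $J_\infty$ with $dr \circ J_\infty = -\theta$ on $\{r \ge 2\}$.

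Let $h = h(r)$ be a smooth function which vanishes on $X$, is strictly increasing for $r>1$, and is affine for $r \ge 2$. We choose its slope so that no positive integer multiple of it is the length of a Reeb orbit, or of a Reeb chord between our Lagrangians. This excludes a set of measure zero. Set
\begin{equation}\label{eq:H}
H_n = nh + f_n - 2^{-n}, \qquad \|f_n\|_{C^0} < \tfrac13 \cdot 2^{-n},
\end{equation}
where $f_n: S^1 \times \widehat X \to \R$ is supported in $\{r \le 3\}$. This sequence is increasing, tends to $0$ from below on $X$, and tends to $\infty$ elsewhere. All its orbits and chords lie in $\{r<3\}$, and we choose $f_n$ generically so that they are non-degenerate. We also choose generic time-dependent compatible $J_n$, equal to $J_\infty$ on $\{r \ge 3\}$, so that all Floer cylinders and strips are regular. The actions of an orbit $x$ and of a chord $y$ from $L_0$ to $L_1$ are
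$$A(x) = \int (H_n\,dt - x^*\theta), \qquad A(y) = \int (H_n\,dt - y^*\theta) + g_{L_1}(y(1)) - g_{L_0}(y(0)).$$
From now on $x_i$ may denote either an orbit or a chord.

\subsection{Floer data}

\emph{Weights} for a type with $m$ inputs are positive integers $\bn = (n_0;n_1,\dots,n_m)$ with $n_0>n_1+\dots+n_m$. We set
$$\Delta(\bn) = \sum_{i=1}^m 2^{-n_i} - 2^{-n_0}.$$
This quantity is additive under composition.

\begin{definition}\label{def:datum}
A \emph{Floer datum} of weights $\bn$ consists of a configuration, with surface $\Sigma$, together with:
\begin{itemize}
\item[-] a $1$-form $\gamma$ with $d\gamma \le 0$ and $\gamma|_{\partial \Sigma} = 0$;
\item[-] a function $f$ on $\Sigma \times \widehat X$, supported in $\{r \le 3\}$;
\item[-] a domain-dependent compatible $J$, equal to $J_\infty$ on $\{r \ge 3\}$.
\end{itemize}
On a neighbourhood of the closure of the $i$th end we require $(\gamma,f,J) = (n_i\,dt, f_{n_i}/n_i, J_{n_i})$. We also require
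\begin{equation}\label{eq:cost}
\int_\Sigma \sup_{\widehat X}\, d_\Sigma\big((h+f)\gamma\big) < \Delta(\bn).
\end{equation}
\end{definition}

Here $2$-forms are compared using the orientation of $\Sigma$. The supremum is attained in $\{r \le 3\}$, since $h$ is non-decreasing and $d\gamma \le 0$. In a smooth family of data, the neighbourhoods of the ends are required to be locally uniform. The integrand of \eqref{eq:cost} vanishes on the ends. Hence gluing two data along ends of equal weight, with a neck of any finite length $\ge 0$, gives a Floer datum.

\begin{lemma}\label{lem:extend}
Fix $\alpha$ and $\bn$. Floer data with configuration in $U_\alpha$ exist. A smooth family of them defined near the boundary of a cube agrees, near that boundary, with one defined on the whole cube.
\end{lemma}

\begin{proof}
The configurations extend by Lemma \ref{lem:orders}. We then extend $\gamma$, $f$ and $J$ in turn.

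For a single configuration, start with any $\gamma_0$ which has the required form near the ends and restricts to zero on $\partial\Sigma$. Then $\int d\gamma_0 = \sum_{i \ge 1} n_i - n_0 < 0$. Choose a non-positive $2$-form $\eta$ with the same integral, supported away from the ends. The form $\eta - d\gamma_0$ has a primitive which vanishes near the ends and restricts to zero on $\partial\Sigma$, and adding it to $\gamma_0$ gives an admissible $\gamma$. We can transport $\gamma$ to nearby configurations by diffeomorphisms preserving the coordinates near the ends. The conditions on $\gamma$ are convex, so a partition of unity on the cube patches these local choices with the given one.

For fixed $\gamma$ the conditions on $f$ are convex, so again local existence suffices. Take $f = \chi_i(s) f_{n_i}/n_i$ near the $i$th end and $f=0$ elsewhere. Here $\chi_i$ equals $1$ on the end, and falls monotonically to $0$ within a collar on which $\gamma = n_i\,dt$. Since $h\,d\gamma \le 0$, the left side of \eqref{eq:cost} is at most
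$$\sum_{i=0}^m \|f_{n_i}\|_{C^0} < \frac13 \sum_{i=0}^m 2^{-n_i} \le \Delta(\bn),$$
where the last step uses $2 \cdot 2^{-n_0} \le 2^{-n_1}$.

Finally, $J$ extends by interpolating the associated metrics and applying polar decomposition.
\end{proof}

A \emph{necked datum} is a composable tree of Floer data, with a parameter $\lambda_e \in [0,1]$ on each internal edge. We identify it with the result of gluing along any edge with $\lambda_e=0$. It determines a possibly broken surface with Floer data: insert a neck of length $\lambda_e/(1-\lambda_e)$ at $e$, and leave the surface broken there if $\lambda_e=1$. A family of necked data is \emph{smooth} if it is locally described by a fixed tree with smoothly varying data and parameters. We may multiply all the $\lambda_e$ by a number in $[0,1]$. Multiplication by $0$ gives an ordinary Floer datum, which we call the \emph{collapse}.

\subsection{An operad of cubes}\label{subsec:cubes}

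We first define a dg operad $\cM$ formally, and then attach families of data to its elements. It is a free open--closed operad in which inputs and outputs carry weights, and composition requires the weights to match. Each generator has a type, weights, an order and a dimension. A \emph{monomial} $w$ is a composite of one or more generators. Its order $\alpha(w)$ is the composite of their orders, its dimension is the sum of their dimensions, and its degree is $-\dim w$.

The generators are defined by induction on dimension.
\begin{itemize}
\item[-] In dimension $0$, there is one generator $b_\alpha$ of order $\alpha$ for each type, weights and $\alpha$.
\item[-] In dimension $j+1$, there is one generator $C_\alpha w$ for each monomial $w$ of dimension $j$ and each $\alpha \ge \alpha(w)$. It has order $\alpha$, and the type and weights of $w$.
\end{itemize}
We regard $C_\alpha$ as a linear operator. The symmetric groups act by $\sigma b_\alpha = b_{\sigma\alpha}$ and $\sigma C_\alpha w = C_{\sigma\alpha}(\sigma w)$. By Lemma \ref{lem:orders} this action on generators is free. \emph{All choices below are made for one generator in each orbit, and transported to the others by relabelling.}

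Set $\varepsilon(w)=1$ if $\dim w=0$, and $\varepsilon(w)=0$ otherwise. Define a derivation by $\partial b_\alpha=0$ and
\begin{equation}\label{eq:cone}
\partial C_\alpha w = w - \varepsilon(w)\, b_\alpha - C_\alpha \partial w.
\end{equation}
By induction on dimension, $\partial$ does not increase orders (so the last term makes sense), $\varepsilon\partial=0$, and $\partial^2=0$. Let $\cM_\alpha(\bn) \subset \cM(\tau,\bn)$ be spanned by the monomials of order $\le \alpha$. Equation \eqref{eq:cone} says that $C_\alpha$ contracts this subcomplex onto $\Z \cdot b_\alpha$, so
\begin{equation}\label{eq:acyclic}
\varepsilon: \cM_\alpha(\bn) \to \Z \quad \text{is a quasi-isomorphism.}
\end{equation}

Each monomial has a cube $Q_w$. For $b_\alpha$ it is a point, for a composite it is the product, and $Q_{C_\alpha w} = [0,1] \times Q_w$. To each face $Q' \subset Q_w$ we attach a monomial $w'$, with $\alpha(w') \le \alpha(w)$, and a coordinate projection $Q' \to Q_{w'}$. For composites this is done factor by factor. If $Q' \subset Q_w$ has monomial $w'$, then the faces
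$$\{1\} \times Q', \qquad \{0\} \times Q', \qquad [0,1] \times Q'$$
of $Q_{C_\alpha w}$ have monomials $w'$, $b_\alpha$ and $C_\alpha w'$, with the evident projections. A face is \emph{degenerate} if its projection is not bijective. Then $\partial w$ is the sum of the non-degenerate faces of codimension $1$, with their boundary orientations.

We call a family over a cube \emph{collared} if it is independent of each coordinate wherever that coordinate is close to $0$ or $1$.

\begin{lemma}\label{lem:families}
There are smooth families $\fd_w$ of necked data over the cubes $Q_w$ with the following properties.
\begin{enumerate}
\item The family of a composite is the product family, with $\lambda_e=1$ on the new edges.
\item The restriction of $\fd_w$ to a face is pulled back from $\fd_{w'}$.
\item The collapse $\bar\fd_w$ is collared, and its configurations lie in $U_{\alpha(w)}$.
\item For a generator $C_\alpha w$, broken surfaces occur only over $\{1\} \times Q_w$.
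\end{enumerate}
\end{lemma}

\begin{proof}
For $b_\alpha$, choose any datum with configuration in $U_\alpha$. Properties (2) and (3) pass to composites, by Lemma \ref{lem:orders}.

For $C_\alpha w$, we first construct a collared family $\mathfrak g_{\alpha,w}$ of ordinary Floer data over $[0,1] \times Q_w$, with configurations in $U_\alpha$. We prescribe it to be $\fd_{b_\alpha}$ over $\{0\} \times Q_w$, to be $\bar\fd_w$ over $\{1\} \times Q_w$, and to be the pullback of $\mathfrak g_{\alpha,w'}$ over $[0,1] \times Q'$ for each proper face $Q'$. By induction these families are collared and agree on overlaps. They therefore define a family near the boundary, which extends by Lemma \ref{lem:extend}.

Fix once and for all a smooth $\chi: [\frac12,1] \to [0,1]$ with $\chi=0$ near $\frac12$, $\chi(\xi)=\xi$ near $1$, and $\chi(\xi)<1$ for $\xi<1$. Define
$$\fd_{C_\alpha w}(\xi,q) = \begin{cases} \mathfrak g_{\alpha,w}(2\xi,q) & \text{if } \xi \le \frac12,\\ \fd_w(q) \text{ with all $\lambda_e$ multiplied by $\chi(\xi)$} & \text{if } \xi \ge \frac12. \end{cases}$$
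Both formulae give $\bar\fd_w(q)$ near $\xi=\frac12$, so the family is smooth. Its collapse is $\mathfrak g_{\alpha,w}(\min(2\xi,1),q)$, which gives (3). Properties (2) and (4) hold by construction.
\end{proof}

\subsection{Transversality and compactness}

A \emph{perturbation} of a Floer datum is a form $P \in \Omega^1(\Sigma,C^\infty(\widehat X))$ with compact support in $(\Sigma \setminus \partial\Sigma) \times \{r \le 3\}$. We set $K = (h+f)\gamma + P$ and consider Floer's equation
\begin{equation}\label{eq:floer}
(du - X_K)^{0,1}_J = 0.
\end{equation}
The boundary components are mapped to Lagrangians $L_0,\dots,L_k$, from left to right, and $u$ is asymptotic on the $i$th end to an orbit or chord $x_i$ of $H_{n_i}$. In conformal coordinates, the curvature is
$$R(K) = \big(\partial_s K_t - \partial_t K_s + \omega(X_{K_s},X_{K_t})\big)\, ds \wedge dt.$$
This is affine in $P$, except for the term $\omega(X_{P_s},X_{P_t})$. Define $R^+(K)$ by replacing that term with $\frac12(|X_{P_s}|^2 + |X_{P_t}|^2)$, using the metric of $J_\infty$. Then $R^+(K)$ is a well-defined $2$-form, it is convex in $P$, and $R(K) \le R^+(K)$. We call $P$ \emph{admissible} if
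\begin{equation}\label{eq:adm}
\int_\Sigma \sup_{\widehat X} R^+(K) < \Delta(\bn).
\end{equation}
Admissibility is an open and convex condition. By \eqref{eq:cost}, it holds for $P=0$.

\begin{lemma}\label{lem:estimates}
If $P$ is admissible, then every solution of \eqref{eq:floer} satisfies
$$0 \le E(u) < A(x_0) - \sum_{i=1}^m A(x_i),$$
and maps the interior of $\Sigma$ into $\{r<3\}$.
\end{lemma}

\begin{proof}
We have $K = (H_{n_i} + 2^{-n_i})\,dt$ on the $i$th end, and $K|_{\partial\Sigma}=0$. By Stokes' theorem,
$$E(u) = A(x_0) - \sum_{i=1}^m A(x_i) - \Delta(\bn) + \int_\Sigma R(K)(u),$$
and the first claim follows from \eqref{eq:adm}.

Put $\rho = r \circ u$. The integrated maximum principle \cite[Lemma 7.2]{AS} gives $\rho \le 3$. For the equation with $K = h\gamma$ and $J = J_\infty$, we have on $\{\rho>2\}$
$$-d(d\rho \circ j) = \tfrac12\|du - X_K\|^2 - h'(2)\,\rho\, d\gamma \ge 0.$$
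Our equation differs from that one by terms which vanish to infinite order along $r=3$. Near an interior point with $\rho=3$ we therefore have $(\partial_s^2+\partial_t^2)\rho \ge -C(3-\rho)$ for some $C>0$. By the strong maximum principle, $\{\rho=3\}$ is open and closed in the interior of $\Sigma$. The asymptotic conditions force it to be empty.
\end{proof}

Let $\Sigma_w \to Q_w$ be the total space of the punctured, possibly broken, surfaces of $\fd_w$. Gluing identifies each compact subset of a broken fibre with a subset of the nearby fibres, and this makes the projection a submersion of manifolds with corners. A \emph{family of perturbations} is required to be smooth and compactly supported on $\Sigma_w$. In particular it vanishes far out on the ends, and deep inside the necks which are about to break.

Given such a family for a generator $g$, let $\mathfrak M_g(\mathbf x)$ be the space of pairs $(q,u)$, where $q$ is in the interior of $Q_g$ and $u$ solves \eqref{eq:floer} over $q$ with asymptotics $\mathbf x$.

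\begin{lemma}\label{lem:transv}
There are families $P_w$ of admissible perturbations, compatible with composites and faces as in Lemma \ref{lem:families}, such that all $\mathfrak M_g(\mathbf x)$ are regular.
\end{lemma}

\begin{proof}
We use induction on $\dim g$. The family $P_g$ is prescribed on the faces of $Q_g$, compatibly on their intersections. It is admissible there, because both sides of \eqref{eq:adm} are additive over the components of a broken surface. Compatible smooth sections over the faces of a manifold with corners extend smoothly, so we can choose a compactly supported extension to $\Sigma_g$. The integrand of \eqref{eq:adm} is continuous and compactly supported on $\Sigma_g$, so this extension is admissible near $\partial Q_g$. Multiply it by a cutoff function on $Q_g$ which equals $1$ on $\partial Q_g$ and is supported near it. By convexity, the result is admissible everywhere.

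Choose an open $\Omega \subset \Sigma_g$ which meets every fibre, and whose closure is compact and misses the boundaries of the fibres. Consider further perturbations $P'$ which are supported in $\overline\Omega \times \{r \le 3\}$ and vanish over $\partial Q_g$. If $(q,u) \in \mathfrak M_g(\mathbf x)$, then $u$ maps the fibre of $\Omega$ into $\{r<3\}$ by Lemma \ref{lem:estimates}. Hence $(X_{P'})^{0,1}$ along $u$ can take any value at any point of that fibre, with arbitrarily small support in the domain. An element of the cokernel of $D_u$ which annihilates all such variations vanishes on an open set, so it is zero by unique continuation. Thus the universal moduli space is regular. There are countably many choices of Lagrangian labels and asymptotics, so the Sard--Smale theorem gives an arbitrarily small $P'$ which works for all of them.
\end{proof}

\subsection{Orientations}

We use the standard isomorphisms
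\begin{equation}\label{eq:or}
\det(D_u) \otimes o_{x_1} \otimes \dots \otimes o_{x_m} \cong o_{x_0},
\end{equation}
which are compatible with gluing and relabelling under the Koszul rule; see \cite[\S\S 11--12]{Sei08} and \cite[\S\S 3, 6]{BES1}. At a regular point we also have $\det(D_u) \cong \det(T\mathfrak M_g) \otimes \det(TQ_g)^\vee$. We trivialize $\det(TQ_g)^\vee$ by the tensor product of the coordinate covectors. Each isolated point of $\mathfrak M_g(\mathbf x)$ then gives a map from the orientation lines of the inputs to that of the output.

Let $\Phi(g)$ be the sum of these maps. It is a multilinear operation of degree $-\dim g$ on Floer complexes, for each choice of Lagrangian labels. Extend $\Phi$ to monomials by composition.

\begin{proposition}\label{prop:Phi}
The sums defining $\Phi$ are finite, each $\Phi(w)$ is filtered, and $[\delta,\Phi(w)] = \Phi(\partial w)$.
\end{proposition}

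\begin{proof}
It suffices to treat a generator $g$. Lemma \ref{lem:estimates} shows that $\Phi(g)$ is filtered, and provides the energy and $C^0$ bounds for Gromov compactness. Exactness excludes bubbles.

Take a sequence in a component of $\mathfrak M_g(\mathbf x)$ of dimension $l \le 1$, or in a union of such components. A subsequence converges to a broken solution over an interior point of some face $Q'$, with monomial $w'$. The limit consists of a point of $\mathfrak M_{g'}$ for each generator $g'$ occurring in $w'$, together with $p \ge 0$ non-constant Floer trajectories. All these moduli spaces are regular. With trajectories taken modulo translation, their dimensions add up to
$$l - p - \operatorname{codim} Q' - (\dim Q' - \dim w'),$$
which must therefore be non-negative. For $l=0$ this proves finiteness. For $l=1$, the only limits outside $\mathfrak M_g(\mathbf x)$ have rigid components and are of two kinds. Either one trajectory breaks off over the interior of $Q_g$, or $p=0$ and $Q'$ is a non-degenerate face of codimension $1$.

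Conversely, each such configuration is the limit of exactly one end. If its domain is unbroken, this is the implicit function theorem. Otherwise it is the usual gluing theorem for rigid regular solutions. Note that near an interior point of the face $\{1\} \times Q_w$ of $Q_{C_\alpha w}$, all the breaking necks have the same length $\xi/(1-\xi)$, so there is a single gluing parameter.

It remains to compare signs. Over a one-dimensional component, \eqref{eq:or} gives an isomorphism
$$\det(T\mathfrak M_g) \otimes \det(TQ_g)^\vee \otimes o_{x_1} \otimes \dots \otimes o_{x_m} \cong o_{x_0}.$$
Inserting the outward vectors at the two ends gives opposite maps. At an end over a face, the outward vector is the outward normal of $Q_g$. These ends contribute $\Phi(\partial g)$. At an end where a trajectory breaks off, the outward vector is identified with its translation vector, with opposite signs for the output and for an input. By the Koszul rule these ends contribute $[\delta,\Phi(g)]$. Hence $[\delta,\Phi(g)] = \pm\Phi(\partial g)$, with a universal sign which depends on the orientation convention for translations. If it is negative, we replace $\Phi(w)$ by $(-1)^{\dim w}\Phi(w)$ throughout.
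\end{proof}

\section{The closed--open map}\label{sec:CO}

\subsection{The telescope operad}

The types $1$ and $(0,1)$ each have a unique order. Let $\kappa$ denote their generators $b_\alpha$ of weights $(n+1;n)$. The maps $\Phi(\kappa)$ are continuation maps, and they are the ones used in \eqref{eq:tel}. Put $\Lambda = \Z[t]/t^2$, and define
$$\cE(\tau) = \prod_{n_1,\dots,n_m} \bigoplus_{n_0} \Hom(\Lambda^{\otimes m},\Lambda) \otimes \cM(\tau,\bn),$$
where we include the identities of $\cM$ and take the product degreewise. Elements of $\cE$ are matrices with finite columns, and composition of matrices makes $\cE$ an open--closed operad.

For each of the types $1$ and $(0,1)$, let $\nu = \partial_t \otimes (\kappa - \id)$. It has degree $1$, it is closed for the differential $\partial_{\cM}$ induced from $\cM$, and $\nu \circ \nu = 0$. We equip $\cE$ with the twisted differential
$$\partial a = \partial_{\cM} a + \nu \circ a - (-1)^{|a|} \sum_i a \circ_i \nu.$$
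The differential \eqref{eq:tel} is exactly $\delta + \Phi(\nu)$. Proposition \ref{prop:Phi} therefore shows that
\begin{equation}\label{eq:acts}
\text{the dg operad $\cE$ acts on $(SC^*(X),\W)$ by filtered operations.}
\end{equation}

Let $\cE_\alpha \subset \cE(\tau)$ be the subcomplex of matrices whose entries have order $\le \alpha$. We have $\cE_\alpha \subset \cE_{\alpha'}$ if $\alpha \le \alpha'$, and $\cE_\alpha \circ_i \cE_{\alpha'} \subset \cE_{\alpha \circ_i \alpha'}$.

Let $\T = \bigoplus_{n \ge 1} \Lambda \cdot e_n$, with $\partial(te_n) = e_{n+1} - e_n$. This is a free resolution of $\Z$, with augmentation $\varepsilon(e_n)=1$. Applying $\varepsilon$ to matrix entries gives a dg operad map from $\cE$ to the endomorphism operad of $\T$. A cocycle $a \in \cE$ of degree $0$ thus induces a map $H^0(\T)^{\otimes m} \to H^0(\T)$, which is an integer $\varepsilon(a)$. This integer is invariant under relabelling and multiplicative under composition.

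\begin{lemma}\label{lem:key}
For every order $\alpha$, the cohomology of $\cE_\alpha$ is concentrated in degree $0$, and $\varepsilon: H^0(\cE_\alpha) \to \Z$ is an isomorphism.
\end{lemma}

\begin{proof}
The augmentations give a chain map $\cE_\alpha \to \Hom(\T^{\otimes m},\Z)$, whose target has cohomology $\Z$ in degree $0$. We show that it is a quasi-isomorphism. Filter both sides by the number of inputs containing $t$. This filtration is finite, and the terms $a \circ_i \nu$ disappear on the associated graded. The associated graded map is a product, over the basis elements of $\T^{\otimes m}$, of shifts of the maps
$$\Big(\bigoplus_{n_0} \Lambda \otimes \cM_\alpha(n_0;n_1,\dots,n_m),\ \partial_{\cM} + \nu \circ{} \Big) \to \Z.$$
The source is a telescope. Its cohomology is the direct limit of the $H^*(\cM_\alpha(n_0;n_1,\dots,n_m))$ under composition with $\kappa$. By \eqref{eq:acyclic}, $\varepsilon$ identifies these groups with $\Z$ for large $n_0$, compatibly with $\kappa$. Since products of abelian groups are exact, the lemma follows.
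\end{proof}

\subsection{Construction of the operations}\label{subsec:construct}

By \eqref{eq:acts}, the next proposition proves the existence statement of Theorem \ref{thm:main}, together with (i). Write $\alpha_k$ for the unique order of type $(0,k)$.

\begin{proposition}\label{prop:construct}
There are elements
$$m_c \in \cE_{\alpha(c)}, \qquad \mu^k \in \cE_{\alpha_k} \ \ (k \ge 2), \qquad \CO_{c,k} \in \cE_{\alpha(c)^{[k]}} \ \ (k \ge 0),$$
of degrees $|c|+1$, $2-k$ and $|c|-k$, equivariant in $c$, which satisfy \eqref{eq:m}, the $A_\infty$ relations, and the equations \eqref{eq:F} for a homomorphism to the Hochschild complex of $\mu$.
\end{proposition}

\begin{proof}
\emph{A model solution.} Consider the algebra $\Z$. Its Hochschild complex lies in degrees $\ge 0$, and $CC^0(\Z) = \Z$ consists of cocycles. Since $\cB$ lies in degrees $\le 0$, the inclusion of $CC^0(\Z)$ is a strict morphism of $\cB$-algebras. This solves all three systems of equations in the endomorphism operad of $(\Z,\Z)$, whose components are copies of $\Z$ in degree $0$.

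\emph{The inductive step.} All our unknowns have degree $\le 0$. We will order them so that the equation for each unknown $a \in \cE_\alpha$ reads $\partial a = o$, where $o$ is a finite sum of composites of earlier ones. Suppose we know that
\begin{equation}\label{eq:need}
\text{$o$ is a cocycle and lies in $\cE_\alpha$.}
\end{equation}
Then Lemma \ref{lem:key} allows us to choose $a$, as follows.
\begin{itemize}
\item[-] If $|a|=0$, then $a$ is $\mu^2$, $\CO_{\id,0}$, or $m_c$ for a one-vertex $c$ with $|c|=-1$. In these cases $o=0$. We choose a cocycle $a$ such that $\varepsilon(a)$ is its value in the model solution.
\item[-] If $|a|=-1$, then $o$ is built from unknowns of degree $0$. By multiplicativity, $\varepsilon(o)$ is the value of the same expression in the model solution, which is zero. So $o$ is exact in $\cE_\alpha$.
\item[-] If $|a|<-1$, then $o$ has negative degree, so it is exact in $\cE_\alpha$.
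\end{itemize}
The symmetric groups act freely on the basis of $\cC$, up to sign, so we obtain equivariance by making one choice for each orbit. It remains to verify \eqref{eq:need}.

\emph{The $E_2$ and $A_\infty$ structures.} We construct $m_c$ by induction on the arity, and within each arity by induction on $-|c|$. The right side of \eqref{eq:m} is a cocycle because $\partial^2=0$ in $\cO$. It lies in $\cE_{\alpha(c)}$, since the terms of $\partial c$ have order $\le \alpha(c)$ and $\alpha(c') \circ_i \alpha(c'') = \alpha(c)$. Similarly we construct $\mu^k$ by induction on $k$, using $\partial^2=0$ in the $A_\infty$ operad. Here $\cE_{\alpha_k} = \cE(0,k)$.

\emph{Orders of Hochschild cochains.} Put $CC_{\cE}(d) = \prod_k \cE(d,k)[-k]$. We regard its elements as Hochschild cochains with $d$ additional closed inputs. The usual formulae define the Hochschild differential and the brace operations on these groups. Say that $\phi \in CC_{\cE}(d)$ is \emph{carried by} $\alpha \in \cK(d)$ if its components lie in $\cE_{\alpha^{[k]}}$. By \eqref{eq:restrict}, this is a condition on the relations between closed inputs alone. It is therefore preserved by composition with $\mu$ on either side. If $\phi$ is carried by $\alpha$ and $a \in \cE_{\alpha'}$ is closed-string, then $\phi \circ_i a$ is carried by $\alpha \circ_i \alpha'$. We claim moreover that
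\begin{equation}\label{eq:carried}
\text{if $\phi_i$ is carried by $\beta_i$, then $T(\phi_1,\dots,\phi_j)$ is carried by $\alpha(T) \circ (\beta_1,\dots,\beta_j)$.}
\end{equation}

Indeed, each term is a composite of the $\phi_i$ and of copies of $\mu$ along open inputs. Two closed inputs of the same $\phi_i$ keep their relation. Let $p$ and $p'$ be closed inputs of $\phi_i$ and $\phi_{i'}$, with $i \ne i'$. If $i \lh i'$ in $T$, then $\phi_i$ and $\phi_{i'}$ feed into two different open inputs of the operation at their nearest common ancestor, in that order. Hence $p \lh p'$. If $i \lv i'$, then $\phi_i$ feeds into an open input of $\phi_{i'}$, and $p$ relates to $p'$ as that open input does. Open inputs are minimal for $\lv$, so $p' \lv p$ is impossible. This proves \eqref{eq:carried}.

\emph{The homomorphism.} We construct $\CO_{c,k}$ by induction on the arity of $c$, then on $-|c|$, and then on $k$. The Hochschild differential is the sum of the differential of $\cE$ and of brackets with the $\mu^j$, $j \ge 2$, which strictly increase length. So the length $k$ part of \eqref{eq:F} has the form $\partial\, \CO_{c,k} = o$, where $o$ involves only $m$, $\mu$ and earlier components of $\CO$. By the preceding observations and Lemma \ref{lem:trees}, $o$ lies in $\cE_{\alpha(c)^{[k]}}$.

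To see that $o$ is a cocycle, temporarily set all components not yet chosen to zero, and let $R_c \in CC_{\cE}(d)$ be the error in \eqref{eq:F}. By Lemma \ref{lem:bianchi}, it is closed for the Hochschild differential. Its components of length $<k$ vanish by induction, and its length $k$ component is $\pm o$. Hence $\partial o=0$. This verifies \eqref{eq:need}.
\end{proof}

\subsection{Independence of choices}

\begin{proposition}\label{prop:indep}
Fix $h$ and $J_\infty$, and make two sets of all remaining choices, including $f_n$ and $J_n$. The resulting $E_2$ algebras are related by a filtered $E_2$ homomorphism whose linear term is a filtered chain homotopy equivalence.
\end{proposition}

\begin{proof}
Repeat the closed part of Section \ref{sec:floer} with weights taken from two copies of the positive integers, one for each set of choices. As generators, take those of the two given operads $\cM$, with their data and perturbations, together with new generators $b_\alpha$ and $C_\alpha w$ for all weights and all monomials. All the arguments apply unchanged. We obtain an operad $\cE$ with two closed colours, acting on the two telescopes, and Lemma \ref{lem:key} holds for every colouring of the inputs and output.

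We now solve \eqref{eq:F} for elements $F_c \in \cE_{\alpha(c)}$ with inputs of the first colour and output of the second. This is the inductive step of Proposition \ref{prop:construct}, with the identity of $\Z$ as the model solution; \eqref{eq:need} follows from Lemmas \ref{lem:trees} and \ref{lem:bianchi}. Let $G$ be a unary cocycle in the opposite direction with $\varepsilon(G)=1$. Then $G \circ F_{\id} - \id$ and $F_{\id} \circ G - \id$ have augmentation zero, so they are exact in $\cE$. Their primitives act as filtered homotopies.
\end{proof}

\section{The $L_\infty$ structure}\label{sec:Linf}

\subsection{Divided powers}

Let $\mathcal S$ be the shifted cocommutative cooperad, so that $\mathcal S(d) = \Z$ in degree $2-2d$, with trivial action of $\Sym_d$. With $\mathcal S$ in place of $\cC$, equations \eqref{eq:m} and \eqref{eq:F} are the equations for $L_\infty$ algebras and homomorphisms in the graded symmetric convention of \cite{BES1}.

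The complex $\cB(2)$ is spanned by two products of degree $0$ and two braces of degree $-1$, and is the cellular chain complex of a circle. Its fundamental cycle is $\Sym_2$-invariant, satisfies the Jacobi identity in $\cB(3)$, and acts on cochains of even degree as the Gerstenhaber bracket. It therefore defines a twisting morphism $\mathcal S \to \cB$, and hence a map of dg cooperads $\mathcal S \to \cC$. Let $\lambda_d \in \cC(d)$ be the image of the generator. We set
$$\ell^1 = \partial, \qquad \ell^d = m_{\lambda_d} \ \ (d \ge 2), \qquad \CO^d = \CO_{\lambda_d} \ \ (d \ge 1).$$

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Restricting \eqref{eq:m} and \eqref{eq:F} along $\mathcal S \to \cC$ gives the $L_\infty$ relations for $\ell^d$ and $\CO^d$.\footnote{In \cite{BES1} both operations on the target are negated. To obtain that convention, compose with $\phi \mapsto (-1)^{|\phi|}\phi$.} The element $\lambda_d$ is invariant and $\cC(d)$ is a free $\Z[\Sym_d]$-module, so $\lambda_d = \sum_\sigma \sigma a_d$ for some $a_d \in \cC(d)$. Hence $\ell^d$ and $\CO^d$ are the sums over all permutations of the filtered operations $m_{a_d}$ and $\CO_{a_d}$.
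\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MC}]
Expand $\beta$ in the basis of $SC^*(X)$. It is a specialization of $\sum_{a=1}^N x_a \otimes u_a$, with $x_a$ of even degree, over a ring $R_0 = \Z[u_1,\dots,u_N]/(u_1,\dots,u_N)^M$. We first treat this universal element. By Theorem \ref{thm:main}(ii), $\ell^{d+j}(\beta^{\otimes d},y_1,\dots,y_j)$ is a sum over $\Sym_{d+j}$ whose terms are unchanged when the copies of $\beta$ are permuted. It is therefore divisible by $d!$, and uniquely so, since all modules involved are torsion-free. The same holds for $\CO^{d+j}$. This defines $\mathcal F(\beta)$, $\CO_*\beta$, and
$$\ell^j_\beta = \sum_{d \ge 0} \frac{1}{d!}\,\ell^{d+j}(\beta^{\otimes d},-), \qquad \CO^1_\beta = \sum_{d \ge 0} \frac{1}{d!}\,\CO^{d+1}(\beta^{\otimes d},-)$$
over $R_0$. After tensoring with $\mathbb Q$, the $L_\infty$ relations give the usual identities
$$\ell^1_\beta \ell^1_\beta(y) = -\ell^2_\beta(\mathcal F(\beta),y), \qquad (\mu + \CO_*\beta) \circ (\mu + \CO_*\beta) = \CO^1_\beta(\mathcal F(\beta)),$$
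where $\circ$ is the Gerstenhaber product. Both sides of each identity are integral, so they hold over $R_0$. They hold over $R$ by base change.
\end{proof}

\subsection{The chains of domains}

Let $\Rbar(\tau)$ denote the compactified moduli space $\Rbar^{\mathrm{al}}_d$ or $\Rbar^{\mathrm{disc}}_{d,k}$ of \cite[\S 2]{BES1}, according to the type. For the unstable types $1$ and $(0,1)$, let it be a point. These are the Fulton--MacPherson compactifications of configurations in the plane or half plane, modulo translation and positive scaling. They are connected orientable manifolds with corners. They form an open--closed operad, whose stable compositions are the inclusions of the faces of codimension $1$. The closed part is equivalent to the little discs operad \cite{Sal}.

Forgetting the Floer data and collapsing unstable components sends a necked datum to a point of $\Rbar(\tau)$. This is continuous in families, and takes breaking to composition. Let $\cN$ be the operad of normalized singular chains on $\Rbar$. The standard triangulation of a cube is compatible with shuffle products and with permutations of coordinates, and it gives the zero chain on degenerate faces. So the families $\fd_w$ define a dg operad map $\cM \to \cN$, forgetting weights, which sends $\kappa$ to the identity. Applying it to matrix entries gives a dg operad map
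$$\pi: \cE \to \cN^{\T}, \qquad \cN^{\T}(\tau) = \Hom(\T^{\otimes m}, \cN(\tau) \otimes \T).$$

The target is a model for $\cN$. Indeed, the pairs $(a,\phi) \in \cN \times \cN^{\T}$ with $(1 \otimes \varepsilon)\phi = a \otimes \varepsilon^{\otimes m}$ form an operad. It maps quasi-isomorphically to both factors, because $\varepsilon: \T \to \Z$ is a surjective chain homotopy equivalence. In the same way, an element of $\cN^{\T}(\tau)$ whose differential is supported in $\partial\Rbar(\tau)$ has a class in $H_*(\Rbar(\tau),\partial\Rbar(\tau))$.

\begin{proposition}\label{prop:domains}
\begin{enumerate}
\item The elements $\pi(m_c)$ define a quasi-isomorphism from $\cO$ to the closed part of $\cN^{\T}$.
\item For $d,k \ge 2$, the elements $\pi(m_{\lambda_d})$ and $\pi(\mu^k)$ represent relative fundamental classes. So does $\pi(\CO_{\lambda_d,k})$ for $d \ge 1$ and $k \ge 0$.
\end{enumerate}
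\end{proposition}

\begin{proof}
(1) We start in arity $2$. Here $\cO(2) = \cB(2)$, and $\Rbar(2) = S^1$ records the direction of $z_2-z_1$. Compose with the quasi-isomorphism $\cN^{\T}(2) \to \cN(2)$ given by $\phi \mapsto (1 \otimes \varepsilon)\phi(e_1 \otimes e_1)$.

By the construction in Lemma \ref{lem:families}, each necked datum in a binary monomial of order $\le \alpha$ has a configuration from $U_\alpha$ at its binary vertex. Its image in $S^1$ is the direction from a point of the first disc of that configuration to a point of the second. Hence the two braces map to chains in the two arcs $S^1 \setminus \{\sqrt{-1}\}$ and $S^1 \setminus \{-\sqrt{-1}\}$. The two products map to $0$-chains of augmentation $\pm1$, one in each component of the intersection of these arcs. By Mayer--Vietoris, the map is a quasi-isomorphism in arity $2$.

The integral homology operad of the little discs is generated in arity $2$, and each of its components is free of finite rank \cite{Coh}. So our map is surjective on cohomology in every arity. By \eqref{eq:HB} its source is free of the same rank, so it is an isomorphism.

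(2) For $\mu^2$ and $\CO_{\id,0}$, the moduli space is a point and the augmentation is $\pm1$. For $m_{\lambda_2}$ the claim follows from (1). In all other cases the boundary is nonempty, and we use induction on dimension. The $L_\infty$, $A_\infty$ or $L_\infty$ homomorphism equation expresses the differential of our element as a signed sum of composites, one for each face of codimension $1$. By induction, each composite represents a relative fundamental class of its face. The connecting map
$$H_{\mathrm{top}}(\Rbar(\tau),\partial\Rbar(\tau)) \to H_{\mathrm{top}}(Y,\partial Y)$$
to any one such face $Y$ is an isomorphism, and the claim follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Power operations}

\begin{proof}[Proof of Corollary \ref{cor:ops}]
The action \eqref{eq:acts} extends to coefficients in $R$, so Proposition \ref{prop:construct} gives an $E_2$ homomorphism from $V = SC^*(X) \otimes R$ to $CC^*(\W \otimes R)$. Let $\widetilde V = \cO(\cC(V))$ be the cobar construction of the coalgebra $(\cC(V),D_V)$. By the bar--cobar adjunction \cite{Fre09}, the identity of $V$ and $\CO$ give strict morphisms from $\widetilde V$ to $V$ and to $CC^*(\W \otimes R)$. On the subcomplex $V \subset \widetilde V$ they restrict to the identity and to $\CO^1$.

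It remains to see that $V \subset \widetilde V$ is a quasi-isomorphism. Filter $\widetilde V$ by the number $d$ of factors of $V$. The graded pieces are $(\cO \circ \cC)(d) \otimes_{\Sym_d} V^{\otimes d}$, where $\cO \circ \cC$ is the twisted composite. For $d \ge 2$, the complex $(\cO \circ \cC)(d)$ is acyclic \cite{Fre04,Fre09}. It is a bounded complex of free $\Z[\Sym_d]$-modules, hence contractible, so these graded pieces are acyclic. The last two assertions follow, since the operations of \cite{Coh} are natural for strict morphisms.
\end{proof}

\end{document}
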